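# Gaussian transport from a single random coordinate in a chain of cat maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Fibonacci chain of cat maps, started at rest except for one random position. Alderson, Dubertrand and Shudo argued heuristically that the fluctuations of the profile grow diffusively, and observed numerically that they are Gaussian. We prove both statements for every finite interaction range, and we determine the fluctuations in space and time together. Inside the light cone, sums of one-site observables over an arbitrary set of times obey the central limit theorem of independent variables. In particular, positions and momenta converge to independent space-time white noises, up to the mirror symmetry of the chain, and time-integrated observables converge to Brownian motion. The proof rests on two arithmetic estimates for the propagator, obtained by the determinant method and by van der Corput's method.

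## 1. Introduction

Statistical physics treats the coordinates of a large chaotic system as if they were random. This is usually justified for initial states that already contain an extensive amount of randomness. A local perturbation is a harder test, because the dynamics must then produce a growing number of nearly independent variables from a single one.

The lattice of cat maps of Axenides, Floratos and Nicolis [1] is well suited to this question, since its initial value problem can be solved. Its mixing properties on a fixed ring were studied in [2], and its Lyapunov spectrum on circulant graphs in [3]. Kapustin [4] proved thermalisation for a wide class of such algebraic chains, for initial states whose conditional law is uniformly regular at every site. These works do not cover a state in which all coordinates but one are frozen.

That state was studied by Alderson, Dubertrand and Shudo [5], who found a ballistic light cone. By modelling each position in the cone as a uniform random variable, they obtained a linear growth of the squared fluctuations, with coefficient $r/3$ for interaction range $r$. For $r=1$ they also found numerically that the normalised sum of the positions at one late time is Gaussian. To our knowledge this has not been proved.

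We prove it here, and show that the linear growth holds along almost every single trajectory. Our main result goes further and identifies the fluctuations of the whole space-time field. It shows that the profile sums at consecutive times are asymptotically independent, so they do not form a random walk. Brownian motion appears once they are integrated in time.

Mathematically, the problem concerns sums $\sum_j f(\nu_jq_0)$ with rapidly growing integers $\nu_j$. Their Gaussian behaviour goes back to Kac [6] and to Salem and Zygmund [7], and it depends on linear relations between the $\nu_j$ [8]. Erdős [9] proved the central limit theorem for cosines when $\nu_{j+1}/\nu_j\ge1+c_j/\sqrt j$ with $c_j\to\infty$, and showed that bounded $c_j$ does not suffice. Murai [10] passed this threshold for some special sequences. Our cone up to time $N$ contains about $N^2$ frequencies of size $e^{O(N)}$. It therefore lies at the threshold, where a gap condition is not enough.

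We count the linear relations using the determinant method of Bombieri and Pila [11], in a two-step form modelled on Pila's treatment of surfaces [12], together with a convexity argument of Jarník [13]. Counting lattice points to study repeated entries of an array is an idea familiar from Pascal's triangle [14, 15].

Section 2 defines the model and states the results. Section 3 describes the propagator, and Section 4 solves the transport problem. Section 5 discusses the scope of the results. The two arithmetic estimates are proved in the appendices.

## 2. Definition of the model

### 2.1. Chain of cat maps

Fix a range $r\ge1$ and positive integers $g_j=g_{-j}$ for $|j|\le r$. The nearest neighbour chain of [5] has $r=1$, $g_0=k$ and $g_1=g$. Each site $l\in\mathbb Z$ carries a position and a momentum modulo 1, which evolve by

$$\begin{pmatrix}\vec q_{m+1}\\ \vec p_{m+1}\end{pmatrix}=M\begin{pmatrix}\vec q_{m}\\ \vec p_{m}\end{pmatrix},\qquad M=\begin{pmatrix}1&C\\ C&1+C^2\end{pmatrix},\qquad (C\vec q)^{(l)}=\sum_{|j|\le r}g_jq^{(l+j)}.$$

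Define the Fibonacci polynomials by $F_0=0$, $F_1=1$ and $F_{n+1}(w)=wF_n(w)+F_{n-1}(w)$. By induction, the first block column of $M^m$ consists of $F_{2m-1}(C)$ and $F_{2m}(C)$ [1].

### 2.2. Local perturbation

The initial condition is $q_0^{(l)}=q_0\delta_{l,0}$ and $p_0^{(l)}=0$. Put $D(z)=\sum_jg_jz^j$, and define

$$F_n(D(z))=\sum_la(n,l)z^l,\qquad u(n,l)=a(n,l)\,q_0 \bmod 1 .$$

Then $q_m^{(l)}=u(2m-1,l)$ and $p_m^{(l)}=u(2m,l)$. We call $n$ the time as well.

The polynomial $F_n$ is monic of degree $n-1$ and has nonnegative coefficients. Hence $a(n,l)=a(n,-l)$ is a positive integer for $|l|\le r(n-1)$, and is zero otherwise. A ring of $L$ sites gives the same values as long as $L>2r(n-1)$.

### 2.3. Statement of the results

Let $\psi(u)=u-\frac12$ on $[0,1)$, extended periodically. Set

$$\varepsilon_m=\sum_l\operatorname{Var}q_m^{(l)},\qquad X_n=\sqrt{\frac3{rn}}\sum_{|l|\le r(n-1)}\psi(u(n,l)).$$

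For $r=1$ and uniform $q_0$, the variable $X_{2m-1}$ is the $x_m$ of [5], up to a factor tending to 1. Throughout, $0<\kappa<1$ is fixed and $N\to\infty$.

**Theorem 1.**

(i) If $q_0$ is uniform, then $\varepsilon_m=r(m-1)/3+1/12$ for every $m\ge1$.

(ii) For almost every $q_0$, the numbers $u(n,l)$ with $|l|\le r(n-1)$ become equidistributed as $n\to\infty$. In particular,
$$\sum_{|l|\le2r(m-1)}\big(q_m^{(l)}-\tfrac12\big)^2\sim \frac{rm}3 .$$

(iii) Let $q_0$ have any probability density. Fix $p$, and let $n_1(N),\dots,n_p(N)$ be distinct integers in $[\kappa N,N/\kappa]$. Then $(X_{n_1},\dots,X_{n_p})$ converges in law to a vector of independent standard Gaussian variables.

Part (i) is elementary. The other parts come from the proof of the following theorem, which is our main result.

**Theorem 2.** Let $q_0$ have any probability density. For each $N$, let $\mathcal T$ be any nonempty set of integers in $[\kappa N,N/\kappa]$, and put

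$$T=|\mathcal T|,\qquad V=NT,\qquad \mathcal S=\{(n,l)\in\mathbb Z^2:\ n\in\mathcal T,\ 0\le l\le(r-\kappa)n\}.$$

For $P\in\mathcal S$, let $f_P$ be a real function on the circle with zero mean. The $f_P$ may depend on $N$, but their total variations are uniformly bounded. If $V^{-1}\sum_P\|f_P\|_2^2\to\sigma^2$, then

$$Z_N=V^{-1/2}\sum_{P\in\mathcal S}f_P(u(P))$$

converges in law to the centred Gaussian of variance $\sigma^2$.

Only $l\ge0$ appears because the two halves of the chain are mirror images. The set $\mathcal T$ can be a single time, all times, or anything in between.

**Corollary 3.** Let $q_0$ have any probability density. The following limits hold in the sense of finite-dimensional distributions.

(i) *White noise.* For continuous $\varphi$ with compact support in $\{|y|<2rt\}$, consider
$$\frac1N\sum_{m,l}\varphi\Big(\frac mN,\frac lN\Big)\psi(q_m^{(l)}),\qquad \frac1N\sum_{m,l}\varphi\Big(\frac mN,\frac lN\Big)\psi(p_m^{(l)}).$$
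These converge to two independent centred Gaussian fields, each with variance
$$\frac1{12}\iint_{y>0}[\varphi(t,y)+\varphi(t,-y)]^2\,dt\,dy .$$

(ii) *Diffusion.* Let $0<\beta<2r$, and let $T_N\to\infty$ with $T_N=O(N)$. Then
$$t\mapsto\frac1{\sqrt{NT_N}}\sum_{N<m\le N+tT_N}\ \sum_{1\le l\le\beta N}\psi(q_m^{(l)})$$
converges to a Brownian motion with variance $\beta t/12$.

## 3. The chain profile at long times

We write $e(y)=e^{2\pi iy}$. The constants in $O$, $\ll$ and $\asymp$ may depend on the couplings, on $\kappa$ and on other fixed parameters, but never on $N$. The *bulk* is

$$\mathcal B_N=\{(n,l)\in\mathbb Z^2:\ \kappa N\le n\le N/\kappa,\ |l|\le(r-\kappa)n\}.$$

### 3.1. Approximating the profile in the bulk

Define $\Lambda(h)>0$ by $2\sinh\Lambda(h)=\Delta(h)$, where $\Delta(h)=D(e^h)$. By the Cauchy–Schwarz inequality,

$$\Lambda''=\frac{\Delta(\Delta\Delta''-\Delta'^2)+4\Delta''}{(\Delta^2+4)^{3/2}}>0 .$$

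For large $|h|$ there is a convergent expansion in powers of $e^{-|h|}$,

$$\Lambda(h)=r|h|+\log g_r+\frac{g_{r-1}}{g_r}e^{-|h|}+\cdots. \tag{3.1}$$

So for $|v|<r$ the equation $\Lambda'(h)=v$ has a unique solution $h(v)$. It is analytic in $v$, and

$$|h(v)|=\log\frac1{r-|v|}+O(1). \tag{3.2}$$

Put $I(v)=\Lambda(h(v))-vh(v)$ and $\phi(n,l)=nI(l/n)$. Since $\Lambda(h)>r|h|$, we have $I>0$. Moreover

$$I'=-h,\qquad I''=-1/\Lambda''<0,\qquad \nabla\phi=(\Lambda,-h),$$

where $h=h(l/n)$ in the last formula.

**Lemma 4.** There are analytic functions $\omega_j$ on $(-r,r)$ such that, for every $B\ge1$ and uniformly on $\mathcal B_N$,

$$\log a(n,l)=\Phi_B(n,l)+O(N^{-B}),\qquad \Phi_B=\phi(n,l)-\tfrac12\log n+\sum_{j<B}n^{-j}\omega_j(l/n).$$

*Proof.* With $h=h(l/n)$,

$$a(n,l)=\frac1{2\pi}\int_{-\pi}^{\pi}F_n\big(\Delta(h+i\theta)\big)e^{-l(h+i\theta)}\,d\theta .$$

As $g_0,g_1>0$, we have $|\Delta(h+i\theta)|<\Delta(h)$ for $0<|\theta|\le\pi$. Since $F_n$ has nonnegative coefficients, the part of the integral outside a small neighbourhood of $\theta=0$ is exponentially smaller than $e^{\phi}$.

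Inside that neighbourhood we use

$$F_n(\Delta)=\frac{e^{n\Lambda}-(-1)^ne^{-n\Lambda}}{2\cosh\Lambda},$$

whose second term is also exponentially negligible. The exponent $n\Lambda(h+i\theta)-l(h+i\theta)$ has a nondegenerate saddle at $\theta=0$. Laplace's method (see [16], §VIII.8) then gives a full expansion of $n^{1/2}e^{-\phi}a$ in powers of $1/n$, uniformly for $h$ in a compact set. Its coefficients are analytic in $h$, and the first is $(2\cosh\Lambda\sqrt{2\pi\Lambda''})^{-1}>0$. Taking logarithms proves the lemma. ∎

### 3.2. The profile near the front

**Lemma 5.** There is $\kappa_0>0$ such that $a(n,l-1)\ge2a(n,l)$ whenever $(r-\kappa_0)n\le l\le r(n-1)$ and $n\ge2$.

*Proof.* Write $z^{r(n-1)}F_n(D(z))=\sum_jb_jz^j$, so that $b_j=a(n,r(n-1)-j)$. The zeros of $F_n$ are the numbers $2i\cos(j\pi/n)$. Hence the zeros of $\sum_jb_jz^j$ have modulus at least $1/R$, with $R\ge1$ independent of $n$. Taking the logarithmic derivative gives

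$$jb_j=\sum_{i=1}^j\pi_ib_{j-i},\qquad |\pi_i|\le2rnR^i,\qquad \pi_1=(n-1)g_{r-1}/g_r .$$

Fix $K\ge2R$ so large that $4rnR^2/K\le\pi_1/2$ for all $n\ge2$. Suppose that $b_i\ge Kb_{i-1}$ for all $1\le i<j$. Then the terms with $i\ge2$ sum to at most $\pi_1b_{j-1}/2$ in modulus, so $jb_j\ge\pi_1b_{j-1}/2$. By induction, $b_j\ge Kb_{j-1}$ for all $j\le\pi_1/(2K)$. ∎

### 3.3. Two arithmetic estimates

The first estimate says that few entries of the array are nearly proportional to another entry, for any given ratio.

**Proposition 6.** There are $A\ge3$ and $\delta>0$ with the following property. Uniformly in $n\in[\kappa N,N/\kappa]$ and $|t|\le3\log N$, there are $O(N^{1-\delta})$ pairs $P=(n,l)$, $Q$ in $\mathcal B_N$ with $Q\ne(n,\pm l)$ and

$$|\log a(Q)-\log a(P)-t|\le N^{-A}.$$

The second gives cancellation among the $O(N)$ entries of a given order of magnitude.

**Proposition 7.** For every $A\ge1$ there is $\delta>0$ such that, uniformly in $Y>0$ and $N\le|\lambda|\le2N^A$,

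$$\sum_{P\in\mathcal B_N,\ Y\le a(P)<2Y}e\big(\lambda a(P)/Y\big)\ll N^{1-\delta}.$$

The proofs are in Appendices A and B. From now on, $A$ is given by Proposition 6 and $\delta<1$ is valid in both propositions.

## 4. Transport problem

Norms and integrals refer to Lebesgue measure in $q_0$. After rescaling, we may assume that the Fourier coefficients satisfy $|\hat f_P(j)|\le1/|j|$. In Section 4.1 only this bound and the zero mean are used.

### 4.1. Covariances

Let $a/a'=j/j'$ in lowest terms. Expanding in Fourier series gives

$$\Big|\int f(aq_0)f_*(a'q_0)\,dq_0\Big|=\Big|\sum_{i\ne0}\hat f(ij')\hat f_*(-ij)\Big|\ll\frac1{jj'}\le\frac{\min(a,a')}{\max(a,a')} . \tag{4.1}$$

Apply this to distinct $P,Q\in\mathcal S$. By Proposition 6, each ratio with $j,j'\le N^3$ occurs for $O(VN^{-\delta})$ pairs. The other pairs contribute $O(V^2N^{-3})$ in total. Therefore

$$\Big\|\sum_{P\in\mathcal S}f_P(u(P))\Big\|_2^2=\sum_{P\in\mathcal S}\|f_P\|_2^2+O(VN^{-\delta}\log^2N). \tag{4.2}$$

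### 4.2. Gaussian fluctuations: proof of Theorem 2

The proof has four steps. We reduce to well separated frequencies, split each linear relation into clusters, count the clusters, and compute the moments.

**Step 1: separated frequencies.** Fix an integer $H\ge1$. Remove from $Z_N$:

- the harmonics of order greater than $H$;
- the sites with $l<N/H$;
- the sites $P$ for which $|\log(ja(P))-\log(j'a(Q))|\le N^{-A}$ for some $Q\in\mathcal S\setminus\{P\}$ and some $1\le j,j'\le H$.

By Proposition 6 there are $O(VN^{-\delta})$ sites of the last kind. By (4.2), the removed part has squared norm $O(1/H)+o(1)$, where the first constant does not depend on $H$. What remains is

$$Z'=V^{-1/2}\sum_{\nu\in\mathcal A\cup-\mathcal A}b_\nu e(\nu q_0),\qquad |b_\nu|\le1,\quad b_{-\nu}=\overline{b_\nu},$$

where $\mathcal A$ is the set of the distinct integers $ja(P)$ with $1\le j\le H$ and $P$ retained. Put $\eta=N^{-A}/2$. For large $N$, the set $\mathcal A$ has three properties.

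- (a) $|\mathcal A|\ll V$, and $\log\nu\asymp N$ for $\nu\in\mathcal A$.
- (b) $|\nu-\nu'|\ge\eta\max(\nu,\nu')$ for distinct $\nu,\nu'\in\mathcal A$.
- (c) Every interval $[Y,2Y)$ contains $O(T)$ elements of $\mathcal A$.

Property (c) holds because $\log a(n,l)-\log a(n,l+1)=h(l/n)+O(1/N)\gg1$ for $l\ge N/H$.

**Step 2: clusters.** Fix $j\in\mathbb Z$ and $p\ge1$. Then

$$\int e(jq_0)\,Z'^p\,dq_0=V^{-p/2}\sum_{\nu_1+\dots+\nu_p=-j}b_{\nu_1}\cdots b_{\nu_p}. \tag{4.3}$$

Order a solution by decreasing modulus, and cut it into clusters wherever $|\nu_{i+1}|<\eta^2|\nu_i|$. Consider one cluster, relabelled $\nu_1,\dots,\nu_s$, and let $\Sigma$ be the sum of all earlier terms. The later terms and $j$ are small compared with $\eta|\nu_s|$, so for large $N$

$$|\Sigma+\nu_1+\dots+\nu_s|\le\eta|\nu_s|/10. \tag{4.4}$$

By (b), the last term $\nu_s$ is determined by $\Sigma$ and the other terms.

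Call a cluster *trivial* if it has the form $(\nu,-\nu)$. There are $O(V)$ trivial clusters. We claim that, uniformly in $\Sigma$, there are $o(V^{s/2})$ nontrivial clusters of size $s$ satisfying (4.4).

For $s=1$ there is at most one. For $s=2$, property (b) gives $|\nu_1+\nu_2|\ge\eta|\nu_1|$, and so $|\Sigma|/3\le|\nu_1|\le2|\Sigma|/\eta$. By (c) there are $O(T\log N)=o(V)$ choices.

**Step 3: clusters of size $s\ge3$.** Fix the signs of the $\nu_i$ and powers of two $Y_1\ge\dots\ge Y_s$ with $|\nu_i|\in[Y_i,2Y_i)$. There are $O(N\log^{s-1}N)$ such choices. Let $\mathcal N$ be the number of solutions of (4.4) for one choice. Since the last term is determined, $\mathcal N\ll T^{s-1}$. We now derive a second bound.

Put $R=1/(\eta Y_s)$. The function $W(y)=(\sin\pi y/\pi y)^2$ is nonnegative, is bounded below on $|y|\le1/2$, and has Fourier transform $(1-|\xi|)_+$. Therefore

$$\mathcal N\ll\sum W\big(R(\Sigma+\nu_1+\dots+\nu_s)\big)\le\frac1R\int_{-R}^R\prod_{i=1}^s|S_i(\xi)|\,d\xi .$$

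For $i<s$, the function $S_i(\xi)$ is the sum of $e(\xi\nu)$ over $\mathcal A\cap[Y_i,2Y_i)$. For $i=s$ we use the positivity of $W$ to enlarge the range of summation. Thus $S_s$ is the sum over all products $j'a(P)\in[Y_s,2Y_s)$ with $P\in\mathcal B_N$ and $1\le j'\le H$, counted with multiplicity.

For $i<s$ we have $|S_i|\ll T$. The frequencies of $S_i$ are at least $1/R$ apart by (b), so

$$\frac1R\int_{-R}^R|S_i|^2\,d\xi\ll\sum_{\nu,\nu'}W\big(2R(\nu-\nu')\big)\ll T .$$

On the range $|\xi|Y_s\ge N$, Proposition 7 gives $|S_s|\ll N^{1-\delta}$. Applying Cauchy–Schwarz to $S_1$ and $S_2$, we see that this range contributes $O(T^{s-2}N^{1-\delta})$.

The range $|\xi|Y_s<N$ is a fraction $\eta N$ of the interval, and $|S_s|\ll N$ there. It contributes $O(\eta N^2T^{s-1})=O(T^{s-2})$, because $A\ge3$ and $T\ll N$.

Combining the two bounds,

$$\mathcal N\ll T^{s-2}\min(T,N^{1-\delta})\le T^{s-2}V^{1/2}N^{-\delta/2}.$$

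Since $T\ll V^{1/2}$, summing over the choices gives $O(V^{s/2}N^{-\delta/2}\log^{s-1}N)$ clusters. This proves the claim.

**Step 4: moments.** Multiplying the bounds cluster by cluster shows that solutions with a nontrivial cluster contribute $o(1)$ to (4.3).

The other solutions exist only if $j=0$ and $p$ is even. Each of them determines one of the $(p-1)!!$ pairings of the indices. For a given pairing, they comprise all choices of $p/2$ pairs $(\nu,-\nu)$, except those in which two pairs have moduli within a factor $\eta^{-2}$. There are $O(V^{p/2-1}T\log N)=o(V^{p/2})$ exceptions. Hence

$$\int e(jq_0)\,Z'^p\,dq_0=\delta_{j,0}\,\mathbf 1_{p\text{ even}}\,(p-1)!!\,\|Z'\|_2^p+o(1). \tag{4.5}$$

Suppose first that the density of $q_0$ is a trigonometric polynomial. The norm $\|Z'\|_2$ is bounded. By (4.5) and the method of moments, applied along subsequences,

$$\langle e^{i\lambda Z'}\rangle-e^{-\lambda^2\|Z'\|_2^2/2}\to0\qquad\text{for every real }\lambda .$$

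We also have $\|Z'\|_2^2=\sigma^2+O(1/H)+o(1)$, and Step 1 bounds $\|Z_N-Z'\|_2$. Letting $N\to\infty$ and then $H\to\infty$ proves the theorem for this density.

Any density is an $L^1$ limit of its Fejér means, which are densities of this type. The theorem follows in general. ∎

### 4.3. Diffusive transport: proof of Theorem 1 and Corollary 3

**Theorem 1(i).** A nonzero integer multiple of a uniform variable is uniform modulo 1. So each of the $4r(m-1)+1$ sites in the cone has variance $1/12$, and the other sites have variance zero.

**Theorem 1(ii).** Fix $j\ge1$, and apply Step 1 with $N=n$, $\mathcal T=\{n\}$ and $H\ge j$. By (4.5), the sum of $e(ju(n,l))$ over the retained sites has fourth moment $O(n^2)$. Markov's inequality and the Borel–Cantelli lemma show that this sum is $o(n)$ almost surely.

The other sites with $0\le l\le r(n-1)$ number at most $\kappa n+n/H+o(n)$. Let $\kappa\to0$ and $H\to\infty$ along sequences, and apply Weyl's criterion. The last assertion follows from $\int\psi^2=1/12$.

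**Theorem 1(iii).** Fix real numbers $\lambda_i$ and take $\kappa'\le\min(\kappa,\kappa_0)$. By Lemma 5 and (4.1), the sites with $|l|>(r-\kappa')n$ contribute $O(\sqrt{\kappa'})$ to $X_n$ in $L^2$.

By mirror symmetry, the rest of $\sum_i\lambda_iX_{n_i}$ is a sum of the form treated in Theorem 2. Its limiting variance is $(1-\kappa'/r)\sum_i\lambda_i^2$. Letting $\kappa'\to0$ and using the Cramér–Wold device proves the statement for bounded densities. The general case follows by approximation in $L^1$. ∎

**Corollary 3.** Fold the chain onto $l\ge0$. Any linear combination of the variables in the corollary then has the form $Z_N$, with each $f_P$ a bounded multiple of $\psi$. Positions correspond to odd $n$ and momenta to even $n$. The variances are Riemann sums with the stated limits, so Theorem 2 and the Cramér–Wold device apply. ∎

## 5. Discussion and perspectives

The coefficient $r/3$ and the Gaussian law found in [5] are both confirmed. At the level of the central limit theorem, the whole interior of the half cone behaves like a field of independent uniform variables. This holds even though the field is a function of one number and satisfies an exact linear recursion.

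The restriction to the interior cannot simply be dropped from Theorem 2. If $g_r=1$, then $u(n,r(n-1))=q_0$ for every $n$. Summed over $\asymp N$ times, the front alone gives a term of order $N\psi(q_0)$. This term is not Gaussian and is as large as the bulk fluctuations.

We have not obtained a rate of convergence, nor tightness in Corollary 3. The results also do not cover times after the fronts meet on a ring, or nonlinear perturbations of the map. For the space-time field on a lattice of higher dimension, many more frequencies share each order of magnitude, and the small power saved in Proposition 7 would not suffice.

## Appendix A. Counting coincidences: proof of Proposition 6

Fix $n$ and $t$. Write $Q=(n',l')$, and let $E\subset\mathbb Z^3$ be the set of triples $(l,l',n')$ to be counted. The rescaled points $y=(l,l',n')/n$ lie in a fixed compact convex subset $U$ of $\{|y_1|<r,\ |y_2|<ry_3\}$. By Lemma 4 they satisfy

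$$\Gamma(y):=\phi(y_3,y_2)-I(y_1)=O(N^{-1}\log N). \tag{A.1}$$

We first bound the number of points of $E$ on a line. We then place $E$ close to a small number of curves, and count the points near each curve.

### A.1. Points on a line

We show that every line contains $O(N^{1-\delta_1})$ points of $E$, for some $\delta_1>0$ that does not depend on $A\ge1$.

**Lines on the limiting surface.** We claim that the only lines along which $\Gamma$ vanishes on a segment are $\{y_3=1,\ y_2=\pm y_1\}$.

The function $\phi$ is strictly concave in nonradial directions and has nonzero slope along rays. So it is constant on no segment, and $y_1=v$ can serve as the parameter of the line. Write $(y_3,y_2)=\gamma(v)$, with $\gamma=(\gamma_1,\gamma_2)$ affine. By analyticity,

$$\phi(\gamma(v))=I(v)$$

on the whole interval $J\subset(-r,r)$ where the two affine functions $b_\pm=r\gamma_1\mp\gamma_2$ are positive. Since $I$ is not affine, $\gamma$ never passes through the origin.

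Near an endpoint of $J$ at which $b_\pm$ vanishes, (3.1) and (3.2) give

$$\frac{d}{dv}\phi(\gamma(v))=b_\pm'\log\frac1{b_\pm}+O(1),\qquad b_\pm'\ne0 .$$

On the other side, $I'$ is locally bounded in $(-r,r)$, and $I'(v)=\mp\log\frac1{r\mp v}+O(1)$ as $v\to\pm r$. At each endpoint of $J$ one of the two derivatives is unbounded, so both are. Hence $J=(-r,r)$. Comparing the coefficients of the logarithms gives $\{b_+,b_-\}=\{r-v,r+v\}$. Thus $\gamma(v)=(1,\pm v)$, as claimed.

**Other directions.** For a unit vector $w$, the functions $\partial_w^j\Gamma(y)$, $j\ge0$, can therefore vanish simultaneously only if $w$ is parallel to $(1,\pm1,0)$. As functions of $(y,w)$, they extend holomorphically to a common neighbourhood of $U\times S^2$. A decreasing sequence of complex analytic sets is locally stationary. So the same conclusion holds using only $j\le p_0$, for some $p_0\ge1$.

We use Łojasiewicz's inequality ([17], Theorem 6.4). If $f_1,f_2$ are continuous subanalytic functions on a compact subanalytic set and $f_1^{-1}(0)\subset f_2^{-1}(0)$, then $|f_1|\gg|f_2|^\theta$ for some $\theta\ge1$.

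Take a line with primitive integer direction $\mathbf d$ not parallel to $(1,\pm1,0)$. Then $w=\mathbf d/|\mathbf d|$ is at distance $\gg1/|\mathbf d|$ from the exceptional directions, and so

$$\max_{j\le p_0}|\partial_w^j\Gamma|\gg|\mathbf d|^{-\theta}\quad\text{on }U .$$

Put $\delta_1=1/(2p_0(\theta+1))$. If $|\mathbf d|>N^{\delta_1}$, the line has only $O(N^{1-\delta_1})$ integer points in $nU$.

Otherwise put $b=N^{-\theta\delta_1}$. The rescaled line splits in $U$ into $O(1/b)$ intervals, on each of which one fixed derivative of order $j\le p_0$ is $\gg b$ in modulus. If $j=0$, the interval contains no point satisfying (A.1). If $j\ge1$, the points are at least $1/n$ apart, and a $j$-th divided difference bounds their number by

$$O\Big(1+N\Big(\frac{\log N}{Nb}\Big)^{1/j}\Big)=O\big(N^{1-1/(2p_0)}\big).$$

The total is again $O(N^{1-\delta_1})$.

**The directions $(1,\pm1,0)$.** By mirror symmetry we may take $Q=(n+s,l+j)$, with a fixed integer pair $(s,j)\ne(0,0)$. The function

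$$G(l)=\Phi_1(n+s,l+j)-\Phi_1(n,l)$$

equals $t+O(1/N)$ at the points to be counted. Put $v=l/n$ and $v'=(l+j)/(n+s)$. Then $v'-v=(j-sv)/(n+s)$, and

$$G'(l)=h(v)-h(v')+O\big(|v'-v|/N+|s|/N^2\big).$$

The condition $|j-sv|\ge(1+|s|)N^{-1/2}$ defines at most two intervals of $l$. On these, $|G'|\gg N^{-3/2}$, so they contain $O(N^{1/2})$ solutions. The condition fails for no $l$ if $s=0$, and for $O(N^{1/2})$ values of $l$ if $s\ne0$. Since $\delta_1\le1/2$, the bound holds for these lines too.

### A.2. Reduction to curves

Put $\epsilon=\delta_1/24$. We shall choose integers $K$ and $p_1$ that do not depend on $A$, and then fix an integer $A$.

Since $\partial_3\Gamma=\Lambda>0$, the compact set $\{\Gamma=0\}\cap U$ is covered by finitely many small boxes in which it is an analytic graph $y_3=\chi_0(y_1,y_2)$ over a square. For large $N$, every rescaled point of $E$ lies in one of these boxes, at a distance $\gg1$ from its sides. We work in one box.

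There, the equation $\Phi_A(Q)-\Phi_A(P)=t$ defines a graph $y_3=\chi(y_1,y_2)$. The function $\chi$ is analytic jointly in $(y_1,y_2,1/n,t/n)$. For each fixed $A$ it tends to $\chi_0$, with all derivatives, as $N\to\infty$. By Lemma 4, the points of $E$ satisfy

$$y_3=\chi(y_1,y_2)+O(N^{-A}).$$

**An auxiliary polynomial.** Cover $E$ by $O(N^{3\epsilon})$ cubes of side $N^{1-\epsilon}$. Let $\mu=\binom{K+3}3$ be the number of monomials of degree at most $K$ in three variables. Evaluate these monomials at $\mu$ points of $E$ in one cube. The resulting determinant is an integer.

Rescaling extracts a factor $O(N^{K\mu})$. Replacing $y_3$ by $\chi$ changes the rescaled determinant by $O(N^{-A})$. Its entries are then smooth functions of two variables on a square of side $O(N^{-\epsilon})$.

Expand these functions by Taylor's formula. Apart from remainders, which can be taken of arbitrarily high order, a nonzero term of the determinant involves $\mu$ distinct monomials in two variables. Their degrees add up to at least $c\mu^{3/2}$, with $c>0$ absolute. The integer determinant is therefore

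$$O\big(N^{K\mu}(N^{-c\epsilon\mu^{3/2}}+N^{-A})\big).$$

As $\mu^{1/2}\gg K^{3/2}$, we can fix $K$ with $c\epsilon\mu^{1/2}>K$. If $A>K\mu$, all these determinants vanish for large $N$. So the rescaled points of $E$ in the cube are zeros of a real polynomial $\Pi(y)$ of degree at most $K$, which we normalise to have norm 1.

**The limiting surface is not algebraic.** Suppose that a nonzero polynomial vanished on the graph of $\chi_0$. Fixing a generic $y_1$, we would obtain an algebraic arc of a level curve $\phi=c_0>0$.

Along this arc, $\nabla\phi=(\Lambda,-h)$ is the normal vector whose scalar product with the position equals $c_0$. It is therefore algebraic, and $h$ is not constant. So $\Lambda$ would be an algebraic function of $h$. But by (3.1), the function $\Lambda-rh-\log g_r$ is nonzero and decays exponentially as $h\to+\infty$. This is impossible for an algebraic function.

**From small values to zeros.** It follows that $\Pi(y_1,y_2,\chi_0)$ is a nonzero analytic function for every normalised $\Pi$. By compactness there are an integer $p_1\ge1$, a constant $c_1>0$ and finitely many unit vectors $w\in\mathbb R^2$ with the following property. For every such $\Pi$, at every point of the square, some derivative $\partial_w^j$ of this function with $j\le p_1$ has modulus at least $2c_1$.

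For large $N$ the same holds, with $c_1$ in place of $2c_1$, for

$$\Psi(y_1,y_2)=\Pi(y_1,y_2,\chi(y_1,y_2)).$$

Now fix $A>\max(K\mu,5p_1)$. At a point of $E$ in the cube we have $|\Psi|\ll N^{-A}$, so the corresponding order $j$ is at least 1. On the segment of half-length $N^{-5}$ centred there in the direction $w$, we have $|\partial_w^j\Psi|\ge c_1/2$.

Suppose a function has no zero on an interval and its derivative has modulus at least $b$. Then its own modulus is at least $b\rho$ at distance at least $\rho$ from both ends. If none of $\Psi,\partial_w\Psi,\dots,\partial_w^{j-1}\Psi$ vanished on the segment, $j$ applications of this remark would give $|\Psi|\gg N^{-5j}$ at its centre. This contradicts the choice of $A$.

Hence some $\partial_w^i\Psi$ with $i<j$ vanishes on the segment, and it is not identically zero. In the original scale, every point of $E$ in the cube is thus within $O(N^{-4})$ of one of boundedly many sets

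$$n\cdot\{(y_1,y_2,\chi):\ \partial_w^i\Psi=0\},$$

each of dimension at most one.

Before dilation, these sets are fibres of finitely many bounded subanalytic families, with parameters $(\Pi,1/n,t/n)$. We apply the cell decomposition and uniform finiteness theorems [18]. Each set is a union of $O(1)$ points and $O(1)$ arcs of class $C^2$, where each arc is a graph over one coordinate axis and its other two coordinates have monotone derivatives of modulus at most 1.

### A.3. Points near an arc

Consider the points of $E$ within $O(N^{-4})$ of one such arc. They have distinct coordinates along the chosen axis. Order them by that coordinate, and join consecutive points by chords.

Each chord has two slopes, which are rational numbers with denominator $O(N)$. They differ by $O(N^{-4})$ from the slopes of the corresponding chord of the arc, and the latter vary monotonically. Distinct rationals with such denominators differ by $\gg N^{-2}$. So both sequences of slopes are monotone.

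Chords with a given direction are therefore consecutive, and hence collinear. By Section A.1 there are $O(N^{1-\delta_1})$ of them.

The chords of length at most $\ell$ have $O(\ell^3)$ possible directions, and there are $O(N/\ell)$ longer chords. Taking $\ell=N^{\delta_1/4}$ gives $O(N^{1-\delta_1/4})$ points near the arc. Summing over the arcs and the cubes,

$$|E|\ll N^{3\epsilon+1-\delta_1/4}=N^{1-\delta_1/8}. \qquad ∎$$

## Appendix B. The exponential sum: proof of Proposition 7

We use van der Corput's estimate ([19], Theorems 5.9, 5.11 and 5.13). Let $s\ge2$, and let $f$ be a real smooth function with $|f^{(s)}|\asymp\mu$ on an interval of length at most $X$, where $X\ge1$. Then the sum over the integers of that interval satisfies

$$\sum e(f(\tau))\ll X\mu^{1/(2^s-2)}+X^{1-2^{2-s}}\mu^{-1/(2^s-2)}. \tag{B.1}$$

Take an integer $B\ge A+2$ and put $\zeta=\Phi_B-\log Y$. By Lemma 4, replacing the phase by $\lambda e^{\zeta(P)}$ changes each term by $O(N^{-2})$. In a slightly enlarged bulk,

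$$\nabla\zeta=(\Lambda,-h)+O(1/N),$$

and the derivatives of $\zeta$ of order $j\ge2$ are $O(N^{1-j})$.

**Cutting the strip into pieces.** The points with $\zeta=O(1)$ and with $l/n$ in an interval $J$ lie within $O(1)$ of an arc of a level curve of $\phi$. This arc has length $O(N|J|)$, so there are $O(1+N|J|)$ such lattice points. In particular the whole sum has $O(N)$ terms.

Split the range of $l/n$ into $O(N^{1/2})$ equal intervals $J$ of length $\asymp N^{-1/2}$. Each corresponds to a piece of the sum with diameter $O(N^{1/2})$ and with $O(N^{1/2})$ points.

Let $\vartheta_J$ be the value of $h/\Lambda$ at the midpoint of $J$. Since

$$\frac{d}{dv}\,\frac h\Lambda=\frac{I}{\Lambda^2\Lambda''}\asymp1,$$

the numbers $\vartheta_J$ are bounded and are spaced $\gg N^{-1/2}$ apart.

Put $R=N^{1/10}$. By Dirichlet's theorem there is an integer vector $\mathbf d=(d_1,d_2)$ with $1\le d_2\le R$ and

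$$\alpha:=|d_1-d_2\vartheta_J|\le1/R .$$

Call $J$ *bad* if $\alpha<R^{-2}$. For each $d_2$ there are $O(d_2)$ relevant values of $d_1$, and each accounts for $O(1+N^{1/2}R^{-2}/d_2)$ bad intervals. So there are $O(R^2+N^{1/2}/R)=O(N^{2/5})$ bad intervals. Together they contribute $O(N^{9/10})$ to the sum.

**Summing along progressions.** For any other $J$ we have $R^{-2}\le\alpha\le R^{-1}$. Split the piece into progressions $P+\tau\mathbf d$, $\tau\in\mathbb Z$. Within distance $O(N^{1/2})$ of the piece,

$$\Big|\frac{d\zeta}{d\tau}\Big|=\Lambda\alpha+O(RN^{-1/2})\asymp\alpha,\qquad \frac{d^j\zeta}{d\tau^j}\ll R^jN^{1-j}=o(\alpha^j)\quad(j\ge2). \tag{B.2}$$

Thus $a$ is monotone along each progression there. The other conditions defining the piece are convex. So the values of $\tau$ that occur form an interval of length $O(1/\alpha)$.

Each progression that meets the piece contains $\gg1/\alpha$ points with $\zeta=O(1)$ and with $l/n$ within $O(N^{-7/10})$ of $J$. There are $O(N^{1/2})$ such points in all. Hence there are $O(\alpha N^{1/2})$ progressions.

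By (B.2), the $s$-th derivative of $\lambda e^\zeta$ in $\tau$ has modulus $\asymp\mu:=|\lambda|\alpha^s$, for each fixed $s$. Choose the least $s$ with $\mu\le\alpha^{1/2}$. The bounds on $\lambda$ and $\alpha$ give $2\le s\le10A+2$ and $\mu>\alpha^{3/2}$.

By (B.1), each progression contributes $O(\alpha^{-1+2^{-s-1}})$. Summing over the progressions and over $J$, and using $\alpha\le N^{-1/10}$, gives $O(N^{1-\delta})$ with $\delta=2^{-10A-3}/10$. ∎
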